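\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dip}{\upsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[A cubic system for multi-peakon solutions]{A cubic system for global conservative multi-peakon solutions of the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eckhardt and Kostenko that the inverse spectral transform linearizes the conservative Camassa--Holm flow on multi-peakons. We use coordinates in which the flow is a cubic system of ordinary differential equations, regular at collisions, and the spectral problem is the eigenvalue problem for a real symmetric matrix.
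\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{equation}\label{eqCH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{equation}
is an integrable model for shallow water waves \cite{CH}. Among its weak solutions are the \emph{multi-peakons}, for which $\omega=u-u_{xx}$ is a finite sum of point masses. When these masses have different signs, peaks collide and their heights become infinite. The \emph{global conservative solutions} of Bressan and Constantin \cite{BC} and of Holden and Raynaud \cite{HR} continue past such events. They are pairs $(u,\mu)$, where $\mu$ is an energy measure whose singular part $\dip$ holds the energy concentrated by a collision.

Beals, Sattinger and Szmigielski \cite{BSS1} computed multi-peakons explicitly by means of Stieltjes continued fractions. Eckhardt and Kostenko \cite{EK} then found that the spectral problem
\begin{equation}\label{eqSP}
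 -f''+\frac14 f=z\,\omega f+z^2\dip f
\end{equation}
describes the conservative solutions at all times, collisions included. Their main theorem says that a family of multi-peakon profiles is a global conservative solution exactly when the spectrum of \eqref{eqSP} is constant and the norming constants follow a certain exponential law. Their proof starts from the description of conservative multi-peakons in \cite{HRmp}. It verifies a Lax pair between collisions, finds the limiting behavior of the heights at a collision, and passes to the limit in products of transfer matrices. The inverse problem, whose solution goes back to Krein and Langer \cite{KL}, is treated with a Weyl function, continued fractions, Hankel determinants and a second limiting argument. Later extensions to larger phase spaces build on this theorem; see the account in \cite{CEK}.

Our aim is to prove the theorem, together with the solution of the inverse problem, without any analysis of collisions. We attach a vector $(a_j,b_j)\in\R^2$ to the gap on the right of each peak. These vectors obey a cubic system, and a collision is just a zero of some $a_j$. The symmetric matrix with entries $b_ja_k$ for $j\le k$ represents \eqref{eqSP} and satisfies a Lax equation at all times, so the spectral theory reduces to linear algebra. The only result on \eqref{eqCH} that we import is the construction in \cite{HR}, which defines the solutions in question. In particular, we do not use \cite{HRmp}.

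Several ideas are borrowed. For peaks of one sign, the connection with Toda flows is due to Ragnisco and Bruschi \cite{RB} and was developed by Li \cite{Li}. The Lax matrix there is indexed by the peaks and contains the square roots of their heights. In \cite{BSS2}, peakon and peakon--antipeakon flows are realized as flows of Jacobi matrices. Eckhardt and Grunert \cite{EG} wrote the Lagrangian equations, for sufficiently smooth data, as a zero curvature condition, of which Lemma~\ref{lemG} is a variant. The sources for the inverse problem are given in Remark~\ref{remIP}. What we add is the exact reduction of the conservative flow to the cubic system, and the proof that results from it.

The article is arranged as follows. Section~\ref{secMP} introduces the coordinates and derives the cubic system. Sections~\ref{secSP} and~\ref{secIP} treat the direct and the inverse spectral problem, and Section~\ref{secFlow} proves the main theorem. An example is worked out in Appendix~\ref{App}.

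\section{Conservative multi-peakon solutions}\label{secMP}

Let $\D$ consist of all pairs $(u,\mu)$ with a real-valued $u\in H^1(\R)$ and
\[
 d\mu=(u^2+u_x^2)\,dx+d\dip,
\]
where $\dip$ is a finite non-negative singular measure. The \emph{global conservative solutions} are the orbits of the flow on $\D$ constructed in \cite{HR} (see also \cite[Section~2]{GHR}; negative times are covered by the symmetry $(t,u)\mapsto(-t,-u)$). Thus exactly one of them takes a given value in $\D$ at a given time. By construction, each has the form
\begin{equation}\label{eqEuler}
 u(y(\xi,t),t)=U(\xi,t),\qquad \mu(\,\cdot\,,t)=y(\,\cdot\,,t)_\#\bigl(H_\xi(\xi,t)\,d\xi\bigr),
\end{equation}
where $\#$ denotes the push-forward and
\begin{equation}\label{eqLag}
 y_t=U,\qquad U_t=-Q,\qquad H_t=U^3-2PU,
\end{equation}
with
\begin{align*}
 P(\xi)&=\frac14\int_\R \E^{-|y(\xi)-y(\eta)|}\,(U^2y_\xi+H_\xi)(\eta)\,d\eta,\\
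 Q(\xi)&=-\frac14\int_\R \sgn(\xi-\eta)\,\E^{-|y(\xi)-y(\eta)|}\,(U^2y_\xi+H_\xi)(\eta)\,d\eta.
\end{align*}
The functions $y-\xi$, $U$, $H$ are continuously differentiable in $t$ with respect to the norm $\|f\|_{L^\infty}+\|f_\xi\|_{L^2}$. They are Lipschitz in $\xi$, locally uniformly in $t$, and at each time one has, almost everywhere,
\begin{equation}\label{eqCon}
 y_\xi\ge0,\qquad H_\xi\ge0,\qquad y_\xi H_\xi=U^2y_\xi^2+U_\xi^2.
\end{equation}

\begin{definition}\label{defMP}
A pair $(u,\mu)\in\D$ is a \emph{multi-peakon profile} if
\[
 \omega=u-u_{xx}=\sum_{n=1}^N\omega_n\delta_{x_n},\qquad \dip=\sum_{n=1}^N\dip_n\delta_{x_n}
\]
with $N\ge0$, $x_1<\dots<x_N$ and $|\omega_n|+\dip_n>0$. A global conservative solution is a \emph{multi-peakon solution} if at some time it is a multi-peakon profile with $\dip=0$.
\end{definition}

An element of $\D$ is determined by $\dip$ and the function $\theta=\E^x(u-u_x)$, which satisfies $\theta'=\E^x\omega$. Multi-peakon profiles correspond exactly to finitely supported $\dip$ and step functions $\theta$ that have finitely many jumps and vanish near $-\infty$.

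\begin{definition}\label{defCoord}
Given $a,b\in\R^d$ with $a_d\ne0$, define $q_1\le\dots\le q_d<q_{d+1}=\infty$ by $\E^{-q_j}=\sum_{k\ge j}a_k^2$. We call $(a,b)$ \emph{coordinates} of the multi-peakon profile with
\begin{equation}\label{eqCoord}
 \theta=0\ \text{ on }(-\infty,q_1),\qquad
 \theta=\frac{b_j}{a_j}\ \text{ on }(q_j,q_{j+1}),\qquad
 \E^x\dip=\sum_{j:\,a_j=0}b_j^2\,\delta_{q_j}.
\end{equation}
\end{definition}

The interval $(q_j,q_{j+1})$ is empty when $a_j=0$. We write $h_j=(a_j,b_j)^\top$ and note that replacing $h_j$ by $-h_j$ does not change the profile. The case $d=0$ stands for the zero profile, for which everything below is trivial.

Every multi-peakon profile has coordinates. Divide $[x_1,\infty)$ into the intervals $[x_n,x_{n+1})$, where $x_{N+1}=\infty$, and split off the point $x_n$ whenever $\dip_n>0$. Number the resulting \emph{cells} $C_1,\dots,C_d$ from left to right. If $C_j$ is one of the intervals, set $a_j=(\int_{C_j}\E^{-x}dx)^{1/2}$ and $b_j=a_j\theta|_{C_j}$. If $C_j=\{x_n\}$, set $a_j=0$ and $b_j=(\E^{x_n}\dip_n)^{1/2}$. Since $|\omega_n|+\dip_n>0$, these \emph{standard coordinates} satisfy
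\begin{equation}\label{eqStd}
 b_1\ne0,\qquad b_ja_{j+1}-a_jb_{j+1}\ne0,\quad j=1,\dots,d-1.
\end{equation}

With any coordinates we associate an upper triangular matrix $T$ and a symmetric matrix $K$ by
\[
 T_{jj}=\tfrac12a_jb_j,\qquad T_{jk}=b_ja_k\quad(j<k),\qquad K=T+T^\top.
\]
Our cubic system is $\dot a=-\frac12Ta$, $\dot b=\frac12T^\top b$, that is,
\begin{equation}\label{eqCubic}
 \dot a_j=-\frac{b_j}{2}\Bigl(\frac{a_j^2}{2}+\sum_{k>j}a_k^2\Bigr),\qquad
 \dot b_j=\frac{a_j}{2}\Bigl(\frac{b_j^2}{2}+\sum_{k<j}b_k^2\Bigr).
\end{equation}
It has the Hamiltonian form $\dot a_j=-\partial\cE/\partial b_j$, $\dot b_j=\partial\cE/\partial a_j$ with $\cE=\frac18\tr K^2$. Hence $T$ stays bounded and all solutions are global. The condition $a_d\ne0$ persists because $\dot a_d=-\frac12T_{dd}a_d$.

To connect \eqref{eqCubic} with \eqref{eqLag}, consider the matrix function
\[
 G=\begin{pmatrix}\E^{-y}y_\xi & Uy_\xi-U_\xi\\ Uy_\xi-U_\xi & \E^{y}(H_\xi-2UU_\xi)\end{pmatrix},
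\]
which is positive semidefinite by \eqref{eqCon}. Since $y_\#(y_\xi d\xi)=dx$ and $y_\#(U_\xi d\xi)=u_xdx$, we obtain from \eqref{eqEuler} that
\begin{equation}\label{eqPush}
 y_\#(G\,d\xi)=\begin{pmatrix}1&\theta\\ \theta&\theta^2\end{pmatrix}\E^{-x}dx+\begin{pmatrix}0&0\\0&1\end{pmatrix}\E^xd\dip.
\end{equation}

\begin{lemma}\label{lemG}
With the time derivative taken in $L^2_{\mathrm{loc}}(\R)$, one has
\begin{equation}\label{eqG}
 G_t=VG+GV^\top,\qquad V=\frac12\begin{pmatrix}0&-A\\ B&0\end{pmatrix},
\end{equation}
where $A=\int_\xi^\infty G_{11}$ and $B=\int_{-\infty}^\xi G_{22}$. Moreover, $G$ is the only symmetric solution of \eqref{eqG} with its value at a given time for which
\[
 \|G\|=\esssup_{\xi\in\R}\,\bigl(\E^\xi|G_{11}|+|G_{12}|+\E^{-\xi}|G_{22}|\bigr)
\]
is locally bounded in $t$.
\end{lemma}

\begin{proof}
From $P_\xi=Qy_\xi$ and $Q_\xi=Py_\xi-\frac12(U^2y_\xi+H_\xi)$ we get
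\[
 A=\E^{-y},\qquad B=\E^y(2P-2Q-U^2).
\]
Differentiating \eqref{eqLag} with respect to $\xi$ gives
\[
 y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12H_\xi+\bigl(\tfrac12U^2-P\bigr)y_\xi,\qquad H_{\xi t}=(3U^2-2P)U_\xi-2QUy_\xi.
\]
The product rule now yields the three entries of \eqref{eqG}:
\begin{align*}
 \partial_tG_{11}&=\E^{-y}(U_\xi-Uy_\xi)=-AG_{12},\\
 \partial_tG_{12}&=\bigl(P-Q-\tfrac12U^2\bigr)y_\xi-\tfrac12(H_\xi-2UU_\xi)=\tfrac12(BG_{11}-AG_{22}),\\
 \partial_tG_{22}&=\E^y(2P-2Q-U^2)(Uy_\xi-U_\xi)=BG_{12}.
\end{align*}
The norm $\|G\|$ is locally bounded by the stated properties of $y$, $U$, $H$. Since $|A|\le\E^{-\xi}\|G\|$ and $|B|\le\E^\xi\|G\|$, the right-hand side of \eqref{eqG} is a bounded quadratic map for this norm. Gronwall's inequality, applied to the integrated equation, gives uniqueness.
\end{proof}

\begin{proposition}\label{propFlow}
Suppose that a global conservative solution is a multi-peakon profile at time $t_0$. Let $(a,b)$ solve \eqref{eqCubic} and equal the standard coordinates of this profile at $t_0$. Then, at every time $t$, the solution is the multi-peakon profile with coordinates $(a(t),b(t))$.
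\end{proposition}

\begin{proof}
Let $I_0,I_1,\dots,I_d$ be the preimages of $(-\infty,x_1),C_1,\dots,C_d$ under $y(\,\cdot\,,t_0)$. These are consecutive intervals. At time $t_0$, formula \eqref{eqPush} gives $\int_{I_0}G_{22}=0$ and $\int_{I_j}G=h_jh_j^\top$ for $j\geq1$. As $G$ is positive semidefinite, it follows that $G_{12}=G_{22}=0$ on $I_0$, and that on $I_j$ the matrix $G$ annihilates the vectors orthogonal to $h_j$. Hence $G=s_\xi h_jh_j^\top$ on $I_j$ at time $t_0$, with a non-decreasing function $s$ that runs from $-\frac12$ to $\frac12$.

Extend $s$ to all times by solving, for each $\xi\in I_j$,
\[
 s_t=\tfrac12a_jb_j\bigl(s^2-\tfrac14\bigr).
\]
The flow of this equation consists of diffeomorphisms of $[-\frac12,\frac12]$ that fix the endpoints. Define $\tilde G=G(\,\cdot\,,t_0)$ on $I_0$ and $\tilde G=s_\xi h_jh_j^\top$ on $I_j$. Then $\|\tilde G\|$ is locally bounded in $t$; for the unbounded interval $I_d$, note that $s_\xi=O(\E^{-\xi})$ at time $t_0$, and hence locally uniformly in $t$.

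We claim that $\tilde G$ solves \eqref{eqG}. On $I_0$ we have $\tilde B=0$, and both sides vanish. On $I_j$ we have
\[
 \tilde A=\bigl(\tfrac12-s\bigr)a_j^2+\sum_{k>j}a_k^2,\qquad
 \tilde B=\bigl(\tfrac12+s\bigr)b_j^2+\sum_{k<j}b_k^2,
\]
so that $\tilde Vh_j=\dot h_j+\frac12a_jb_js\,h_j$ by \eqref{eqCubic}. Since $s_{\xi t}=a_jb_js\,s_\xi$, the claim follows. Lemma~\ref{lemG} now shows that $G=\tilde G$.

It remains to read off the profile from \eqref{eqPush}. Because $\E^{-y}=A$, the function $y(\,\cdot\,,t)$ maps the closure of $I_0$ onto $(-\infty,q_1]$ and that of $I_j$ onto $[q_j,q_{j+1}]$. The interval $I_0$ gives $\theta=0$ on $(-\infty,q_1)$ and does not contribute to $\dip$. If $a_j\ne0$, then $G=a_j^{-2}G_{11}h_jh_j^\top$ on $I_j$. Its push-forward is absolutely continuous and gives $\theta=b_j/a_j$ on $(q_j,q_{j+1})$. If $a_j=0$, then $I_j$ contributes $b_j^2\delta_{q_j}$ to $\E^x\dip$. This is \eqref{eqCoord}.
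\end{proof}

\section{The direct spectral problem}\label{secSP}

Fix a multi-peakon profile. A solution of \eqref{eqSP} is a continuous function that satisfies the equation in the sense of distributions. The \emph{spectrum} $\sigma$ consists of those $\lambda\in\C$ for which \eqref{eqSP} with $z=\lambda$ has a nonzero bounded solution. Such a solution is a multiple of $\E^{-x/2}$ near $+\infty$ and is determined by this multiple. We denote by $\phi_\lambda$ the one that equals $\E^{-x/2}$ there. As in \cite{EK}, the \emph{norming constant} (which may be negative) is
\[
 \gamma_\lambda^2=\int_\R|\phi_\lambda|^2d\omega+2\lambda\int_\R|\phi_\lambda|^2d\dip.
\]

\begin{proposition}\label{propSP}
Let $(a,b)$ be any coordinates of the profile. Then $\sigma$ consists of the reciprocals of the nonzero eigenvalues of $K$, and these eigenvalues are simple. For $\lambda\in\sigma$ there is a unique $\psi(\lambda)\in\R^d$ with
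\begin{equation}\label{eqPsi}
 \psi(\lambda)=\lambda K\psi(\lambda),\qquad \psi_d(\lambda)=a_d,
\end{equation}
and its Euclidean norm is given by $|\psi(\lambda)|^2=\lambda\gamma_\lambda^2$.
\end{proposition}

\begin{proof}
Let $Z=\{j\,|\,a_j=0\}$, and let $\cS$ be the space of bounded continuous functions with $f''=f/4$ away from $q_1,\dots,q_d$. It contains all bounded solutions of \eqref{eqSP}. For $\psi\in\C^d$ put $f=\E^{x/2}g$, where
\[
 g(x)=\sum_{j\notin Z}\frac{\psi_j}{a_j}\int_{(q_j,q_{j+1})\cap(x,\infty)}\E^{-r}dr,
 \qquad g_j:=g(q_j)=\sum_{k\ge j}a_k\psi_k.
\]
Then $\psi\mapsto(f,(\psi_j)_{j\in Z})$ is a linear bijection from $\C^d$ onto $\cS\times\C^Z$, and the values of $f$ at the distinct points among the $q_j$ can be prescribed freely. Integration by parts and \eqref{eqCoord} give
\begin{align*}
 \int_\R\bigl(f'^2+\tfrac14f^2\bigr)dx&=\int_\R\bigl(f'-\tfrac12f\bigr)^2dx=\int_\R\E^xg'^2dx=\sum_{j\notin Z}\psi_j^2,\\
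 \int_\R f^2d\omega&=-\int_\R\theta\,(g^2)'dx=\sum_{j\notin Z}b_j\psi_j(g_j+g_{j+1}).
\end{align*}
Moreover, $\int f^2d\dip=\sum_{j\in Z}b_j^2g_j^2$ and
\begin{equation}\label{eqForm}
 \psi^\top K\psi=\sum_{j=1}^db_j\psi_j(g_j+g_{j+1})=\int_\R f^2d\omega+2\sum_{j\in Z}b_jg_j\psi_j.
\end{equation}
Completing the square, we obtain for every $z\in\C$
\[
 \psi^\top(I-zK)\psi=\int_\R\bigl(f'^2+\tfrac14f^2\bigr)dx-\int_\R f^2\,(z\,d\omega+z^2d\dip)+\sum_{j\in Z}(\psi_j-zb_jg_j)^2.
\]

Now compare the kernels of the associated symmetric bilinear forms. We find that $(I-zK)\psi=0$ if and only if $\psi_j=zb_jg_j$ for $j\in Z$ and the measure $-f''+\frac14f-z\omega f-z^2\dip f$ annihilates $\cS$. This measure is carried by the points $q_j$, so the last condition means that $f$ solves \eqref{eqSP}. Thus $\psi\mapsto f$ maps $\ker(I-zK)$ bijectively onto the bounded solutions of \eqref{eqSP}. This proves the first assertion. In particular, each $\lambda\in\sigma$ is real, and hence so is $\phi_\lambda$.

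Since $f=(\psi_d/a_d)\,\E^{-x/2}$ near $+\infty$, the solution $\phi_\lambda$ corresponds to the normalization $\psi_d=a_d$. For this vector, \eqref{eqForm} reads $\psi^\top K\psi=\gamma_\lambda^2$, whence $|\psi|^2=\lambda\gamma_\lambda^2$.
\end{proof}

\section{The inverse spectral problem}\label{secIP}

The coordinates are recovered from the spectral data by the Gram--Schmidt process.

\begin{theorem}\label{thmIP}
Given a finite set $\sigma\subset\R$ and real numbers $\gamma_\lambda^2$ with $\lambda\gamma_\lambda^2>0$ for $\lambda\in\sigma$, exactly one multi-peakon profile has spectrum $\sigma$ and norming constants $\gamma_\lambda^2$.
\end{theorem}

\begin{proof}
Let $\rho$ be the measure on $\sigma$ with masses $\rho_\lambda=(\lambda\gamma_\lambda^2)^{-1}$.

\emph{Existence.} Put $d=|\sigma|$ and let $\pi_1,\dots,\pi_d$ be real polynomials, orthonormal in $L^2(\rho)$, with $\deg\pi_j=d-j$. They are unique up to signs. Define
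\begin{equation}\label{eqInv}
 a_j=\pi_j(0),\qquad b_j=\int\frac{\pi_j(\lambda)}{\lambda}\,d\rho(\lambda),
\end{equation}
so that $a_d=\pi_d\ne0$. For $j\le k$, the polynomial $(\pi_k(\lambda)-\pi_k(0))/\lambda$ has lower degree than $\pi_j$ and is therefore orthogonal to it. Hence
\[
 \int\frac{\pi_j(\lambda)\pi_k(\lambda)}{\lambda}\,d\rho(\lambda)=b_ja_k=K_{jk}.
\]
This says that $K=O\operatorname{diag}(1/\lambda)\,O^\top$, where $O$ is the orthogonal matrix with entries $O_{j\lambda}=\pi_j(\lambda)\sqrt{\rho_\lambda}$. So $K$ has the eigenvalues $1/\lambda$, $\lambda\in\sigma$, and the eigenvector $(\pi_j(\lambda))_{j=1}^d$ has last entry $a_d$ and squared norm $1/\rho_\lambda$. By Proposition~\ref{propSP}, the profile with coordinates $(a,b)$ has the required data.

\emph{Uniqueness.} Let $a,b\in\R^d$ be the standard coordinates of any profile with these data. For every vector $\psi$,
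\begin{equation}\label{eqTri}
 (K\psi)_j=a_j\,b^\top\psi+\sum_{k>j}(b_ja_k-a_jb_k)\psi_k.
\end{equation}
If $K\psi=0$, then the case $j=d$ gives $b^\top\psi=0$. By \eqref{eqStd}, the cases $j=d-1,\dots,1$ give $\psi_d=\dots=\psi_2=0$, and then $b^\top\psi=0$ gives $\psi_1=0$. Thus $K$ is invertible. By Proposition~\ref{propSP}, we have $d=|\sigma|$, and the vectors $\sqrt{\rho_\lambda}\,\psi(\lambda)$ form an orthonormal basis of $\R^d$.

Inserting \eqref{eqPsi} into \eqref{eqTri}, first with $j=d$, we get $b^\top\psi(\lambda)=1/\lambda$ and
\[
 \psi_j(\lambda)=a_j+\lambda\sum_{k>j}(b_ja_k-a_jb_k)\psi_k(\lambda).
\]
By downward induction and \eqref{eqStd}, $\psi_j$ is the restriction to $\sigma$ of a polynomial of degree $d-j$ whose value at zero is $a_j$. These polynomials are orthonormal in $L^2(\rho)$, since a square matrix with orthonormal columns has orthonormal rows. Finally, expanding $b$ in the above basis gives $b_j=\sum_\lambda\rho_\lambda\psi_j(\lambda)/\lambda$. Hence each $(a_j,b_j)$ agrees with \eqref{eqInv} up to a sign, and the profile is the one constructed before.
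\end{proof}

\begin{remark}\label{remIP}
Theorem~\ref{thmIP} is \cite[Theorem~4.3]{EK} and goes back to \cite{KL}. The use of orthogonal polynomials at zero comes from the classical moment problem. The matrices $h_jh_j^\top$ play the role of the pieces of a Hamburger Hamiltonian in the sense of Kac \cite{Kac}, whose relation to strings with dipoles is worked out in \cite{EKmom}. In standard coordinates, $K$ is the inverse of a Jacobi matrix, a single-pair matrix in the terminology of \cite{GK}.
\end{remark}

\section{The conservative flow}\label{secFlow}

We first follow the spectral data along the cubic system. The argument is of the kind that Moser \cite{Mo} used for the Toda lattice.

\begin{lemma}\label{lemLax}
Let $(a,b)$ solve \eqref{eqCubic} with $a_d\neq0$, and let $t_0\in\R$. The spectral data of the profiles with coordinates $(a(t),b(t))$ satisfy
\begin{equation}\label{eqTE}
 \sigma(t)=\sigma(t_0),\qquad
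 \gamma_\lambda^2(t)=\E^{-\frac{t-t_0}{2\lambda}}\,\gamma_\lambda^2(t_0),\qquad t\in\R,\ \lambda\in\sigma(t_0).
\end{equation}
\end{lemma}

\begin{proof}
For $j\le k$, the system \eqref{eqCubic} gives
\[
 2\dot K_{jk}=a_ja_k\Bigl(\frac{b_j^2}{2}+\sum_{i<j}b_i^2\Bigr)-b_jb_k\Bigl(\frac{a_k^2}{2}+\sum_{i>k}a_i^2\Bigr).
\]
For $j<k$ the two products equal $(T^\top T)_{jk}$ and $(TT^\top)_{jk}$. For $j=k$ they both exceed these entries by $\frac14a_j^2b_j^2$. Therefore
\[
 2\dot K=T^\top T-TT^\top=KT-TK.
\]
Let $R$ solve $\dot R=-\frac12TR$ with $R(t_0)=I$. Then $K(t)=R(t)K(t_0)R(t)^{-1}$, so the spectrum is constant by Proposition~\ref{propSP}. Since $R$ is upper triangular and $a(t)=R(t)a(t_0)$, the vector $\psi=R(t)\psi(\lambda,t_0)$ satisfies both conditions in \eqref{eqPsi} at time $t$. Thus $|\psi|^2=\lambda\gamma_\lambda^2(t)$, and \eqref{eqTE} follows from
\[
 \frac{d}{dt}|\psi|^2=-\psi^\top T\psi=-\frac12\psi^\top K\psi=-\frac{1}{2\lambda}|\psi|^2.\qedhere
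\]
\end{proof}

We arrive at the main result, which is \cite[Theorem~5.1]{EK}. No regularity in time is assumed, and the number of peaks may depend on time.

\begin{theorem}\label{thmMain}
Let $(u(\,\cdot\,,t),\mu(\,\cdot\,,t))$ be a multi-peakon profile for each $t\in\R$, and let $t_0\in\R$. Then $(u,\mu)$ is a global conservative multi-peakon solution precisely when its spectral data satisfy \eqref{eqTE}.
\end{theorem}

\begin{proof}
\emph{Necessity.} Combine Proposition~\ref{propFlow} and Lemma~\ref{lemLax}.

\emph{Sufficiency.} Consider the global conservative solution that agrees with $(u,\mu)$ at time $t_0$. By the same two results, it consists of multi-peakon profiles with the same spectral data as $(u,\mu)$ at every time. By Theorem~\ref{thmIP}, it equals $(u,\mu)$.

Definition~\ref{defMP} also requires a time at which $\dip$ vanishes. Take $(a,b)$ as in Proposition~\ref{propFlow}. If $\dip(\,\cdot\,,t)\ne0$, then $a_j(t)=0\ne b_j(t)$ for some $j<d$. Since $a_d(t)\ne0$, the system \eqref{eqCubic} gives $\dot a_j(t)\ne0$. So $t$ is an isolated zero of $a_j$, and there are at most countably many such times.
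\end{proof}

\begin{remark}\label{remExplicit}
It follows that the solution is given at every time $t$, collisions included, by \eqref{eqCoord} and \eqref{eqInv}, applied to the measure $\E^{(t-t_0)/(2\lambda)}d\rho(\lambda)$, where $\rho$ belongs to the profile at time $t_0$.
\end{remark}

\appendix

\section{A peakon--antipeakon collision}\label{App}

Take $\sigma=\{-1,1\}$ and $\rho_{\pm1}(t)=\frac12\E^{\pm t/2}$ in Remark~\ref{remExplicit}. With $c=\cosh(t/2)$ and $\tau=\tanh(t/2)$, the orthonormal polynomials are $\pi_1(\lambda)=c^{1/2}(\lambda-\tau)$ and $\pi_2=c^{-1/2}$. Hence
\[
 a=\begin{pmatrix}-c^{1/2}\tau\\ c^{-1/2}\end{pmatrix},\qquad
 b=\begin{pmatrix}c^{-1/2}\\ c^{1/2}\tau\end{pmatrix},\qquad
 K=\begin{pmatrix}-\tau&1/c\\ 1/c&\tau\end{pmatrix},
\]
all of which are analytic in $t$. For $t\ne0$, formula \eqref{eqCoord} gives $\dip=0$ and
\[
 u(x,t)=\frac{1}{2\tau}\Bigl(\E^{-|x-\log c|}-\E^{-|x+\log c|}\Bigr).
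\]
The heights blow up as $t\to0$, while $a_1$ merely changes sign. At $t=0$, formula \eqref{eqCoord} gives $u=0$ and $\dip=\delta_0$.

\end{document}
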